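\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{conjzero}{Conjecture 0}
\newtheorem*{conjone}{Conjecture 1}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\title[Sharp lower bounds for the canonical divisor]{Sharp lower bounds for the canonical divisor of a projective manifold in terms of its irregularity}
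\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective manifold of dimension $n$ with irregularity $q(X)$ and non-negative Kodaira dimension. We extend the formula $\deg K_C=2g(C)-2$ to $X$ in two ways. (1) At every point of $X$, the expected vanishing order of pluricanonical forms is at least $q(X)-n$. (2) Every nef and big divisor $L$ satisfies $K_XL^{n-1}\geq \frac1n\delta(L)L^n(q(X)-n)$, where $\delta(L)$ is the stability threshold. Both inequalities are equalities for products of curves. We deduce the conjectures of Fujita and Fukuma on $g(L)$ and $K_XL^{n-1}$ under hypotheses which do not ask $L$ to have any section. The conjectures are not settled here in general.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. A quasi-polarized manifold $(X,L)$ consists of a smooth projective variety $X$ of dimension $n$ and a nef and big Cartier divisor $L$. Its sectional genus $g(L)$ is given by
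$$2g(L)-2=(K_X+(n-1)L)L^{n-1}.$$
Two conjectures compare $(X,L)$ with the irregularity $q(X)=h^1(\OO_X)$. The first is due to Fujita \cite{Fj}.

\begin{conjzero}
Every quasi-polarized manifold satisfies $g(L)\geq q(X)$.
\end{conjzero}

The second was proposed by Fukuma \cite[Conjectures 1$'$ and 6.2]{Fk} as an analogue of $\deg K_C=2g(C)-2$.

\begin{conjone}
If $\kappa(X)\geq 0$, then $K_XL^{n-1}\geq 2(q(X)-n)$.
\end{conjone}

When $\kappa(X)\geq0$ and $L^n\geq 2$, Conjecture 1 implies Conjecture 0. Fukuma proved Conjecture 1 for $\kappa(X)\leq1$, for surfaces with $h^0(L)\geq2$, and for many surfaces with $h^0(L)=1$. On varieties of general type his arguments start from a member of $|L|$. If $|L|$ is empty, one can still combine the Hodge index theorem with a bound for the canonical volume, such as those of \cite{D} and \cite{Ba}. But a volume bound which is linear in $q(X)$ gives only a bound of order $q(X)^{1/n}$ for $K_XL^{n-1}$.

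Here we prove two inequalities which are linear in $q(X)$, are sharp for all $n$ and all $q(X)\geq n$, and need no hypothesis on sections, on the Albanese map or on fibrations. The first concerns $K_X$ alone. For $x\in X$, let $S(K_X;x)$ and $T(K_X;x)$ be the average and the maximal order of vanishing at $x$ of $k$-canonical forms, divided by $k$, as $k\to\infty$ (Definition \ref{ST}). On a curve of genus $g\geq1$ these numbers are $g-1$ and $2g-2$.

\begin{main}
Let $X$ be a smooth projective variety of dimension $n$ with $\kappa=\kappa(X)\geq0$. Then for every $x\in X$,
$$S(K_X;x)\geq q(X)-n.$$
If $\kappa\geq1$, then also $T(K_X;x)\geq\frac{\kappa+1}{\kappa}(q(X)-n)$.
\end{main}
\noindent(See Theorem \ref{canonical}.)

The second involves the stability threshold $\delta(L)$ of Fujita--Odaka and Blum--Jonsson \cite{FO}, \cite{BJ}. It also involves the pull-back $\Theta_L$ of the rational polarization of $\operatorname{Alb}(X)$ determined by $L$, for which $\Theta_LL^{n-1}=q(X)$ (Definition \ref{theta}).

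\begin{main}
Let $(X,L)$ be a quasi-polarized manifold. Assume that $0<t\leq\delta(L)$ and that $K_X+tL$ is pseudo-effective. Then
$$K_X+tL-\frac{tL^n}{n}\Theta_L$$
is pseudo-effective. In particular, if $\kappa(X)\geq0$, then
$$K_XL^{n-1}\geq\frac{\delta(L)L^n}{n}\,(q(X)-n).$$
\end{main}
\noindent(See Theorem \ref{delta}.)

Products of curves give equality in the bounds for $S(K_X;x)$ and for $K_XL^{n-1}$ (Example \ref{product}). For the two conjectures we obtain the following, where $\varepsilon(L;x)$ is the Seshadri constant.

\begin{main}
Let $(X,L)$ be a quasi-polarized manifold with $n\geq2$ and $\kappa(X)\geq0$. Let $x\in X$ and $\varepsilon=\varepsilon(L;x)$. Then
$$K_XL^{n-1}\geq\frac{n+1}{n}\,\varepsilon^{n-1}(q(X)-n).$$
Conjectures 0 and 1 hold for $(X,L)$ in each of the following cases:
\begin{enumerate}
\item $\delta(L)L^n\geq2n$;
\item $\varepsilon^{n-1}\geq 2n/(n+1)$;
\item $L$ is ample, $L^n\geq2$, $\varepsilon\geq1$, and $\Omega_X$ is $L$-semistable.
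\end{enumerate}
\end{main}
\noindent(See \S 5.)

We do not prove either conjecture in full. In particular none of (1)--(3) can hold when $L^n=1$, and we discuss this case in \S 6.

The idea is as follows. We let a point $x$ move along a curve $B\subset X$, and at the same time we twist $L$ by a point of $\operatorname{Pic}^0(X)$ proportional to the Albanese image of $x$. The sections of multiples of the twisted divisor form vector bundles on $B$. Their slope decreases quadratically with the size of the twist, whereas the degree of the divisor at the moving point decreases linearly. For a twist of the right size there is a gap between the two, and only the positivity of $\Omega_X$ can account for it.

The ingredients have known origins. The intersection numbers of the Poincar\'e class are those used on $C\times C$ by Mumford and Vojta \cite{Mu}, \cite{V}. The filtration in \S 3 is the one behind the classical Pl\"ucker formulas. The combination of basis type divisors with semipositivity in \S 4 is due to Codogni and Patakfalvi \cite{CP}, who used it for families of Fano varieties.

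\section{Preliminaries}

A very general point is a point outside a suitable countable union of proper closed subsets. Limits over $k$ are taken along $k=m!$. For a vector bundle $E$ on a curve, $\mu_{\max}(E)$ is the largest slope of a subbundle. If $\varphi:B\to X$ is a morphism from a smooth projective curve, we write $DB$ for $\deg\varphi^*D$.

\begin{definition}\label{ST}
Let $D$ be a $\Q$-divisor on a smooth projective variety $X$ with $\kappa(D)\geq0$, and let $x\in X$. We put
\begin{align*}
S(D;x)&=\liminf_{k\to\infty}\frac{1}{k\,h^0(kD)}\sum_{j\geq1}h^0(\OO_X(kD)\otimes\mathfrak m_x^j),\\
T(D;x)&=\sup\{\mult_xD'\mid 0\leq D'\sim_\Q D\}.
\end{align*}
\end{definition}

The sum over $j$ is the sum of the vanishing orders of a basis adapted to the $\mathfrak m_x$-adic filtration. Each of its terms is upper semicontinuous in $x$. Hence both $S(D;x)$ and $T(D;x)$ attain their minimum at a very general point.

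\begin{lemma}\label{body}
Let $D$ be a big $\Q$-divisor, let $n=\dim X$, and let $\sigma$ be the blowing up of $x$, with exceptional divisor $E$.
\begin{enumerate}
\item The lower limit in Definition \ref{ST} is a limit, and
$$S(D;x)=\frac1{\vol(D)}\int_0^\infty\vol(\sigma^*D-uE)\,du.$$
So $S(D;x)$ is a continuous function of the numerical class of $D$.
\item If $x$ is not in the stable base locus of $D$, then $S(D;x)\leq\frac n{n+1}T(D;x)$.
\item If $n\geq2$, $D$ is ample and $\varepsilon(D;x)\geq1$, then $S(D;x)\leq1+\frac{D^n-2}{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite{BJ}.

Take local coordinates at $x$, and order monomials first by degree and then lexicographically. The lowest terms of sections define an Okounkov body $\Delta\subset\mathbb R^n_{\geq0}$. It is convex of volume $\vol(D)/n!$, and the normalized exponents equidistribute in it \cite{LM}, \cite{KK}. So $S(D;x)$ and $T(D;x)$ are the mean and the maximum of $|\alpha|=\sum\alpha_i$ on $\Delta$.

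(2) Here $0\in\Delta$. The distance from the barycenter of a convex body to a supporting hyperplane is at least $1/(n+1)$ of the width in that direction. This gives the assertion.

(3) Put $d=D^n$. For $u<1$ and large $k$, the divisor $kD$ generates jets of order $\lfloor uk\rfloor$ at $x$. Hence $\Delta$ contains the standard simplex, on which the mean of $|\alpha|$ is $n/(n+1)$. This settles the case $d=1$.

Let $d>1$. Let $a(u)$ be the volume of $\Delta\cap\{|\alpha|=1+u\}$ in the coordinates $\alpha_2,\dots,\alpha_n$. Then $a(0)=1/(n-1)!$ and $\int_0^\infty a=(d-1)/n!$. The function
$$c(u)=\frac1{(n-1)!}\Bigl(\max\Bigl\{0,1-\frac u{d-1}\Bigr\}\Bigr)^{n-1}$$
has the same initial value and the same integral. By the Brunn--Minkowski inequality, $a^{1/(n-1)}$ is concave on its support. So $a-c$ is first non-negative and then non-positive. Therefore the mean of $u$ with respect to $a$ is at most its mean with respect to $c$, which is $(d-1)/(n+1)$. We get
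$$d\,S(D;x)\leq\frac n{n+1}+(d-1)\Bigl(1+\frac{d-1}{n+1}\Bigr)=d+\frac{d(d-2)}{n+1}.\qedhere$$
\end{proof}

\begin{lemma}[Fujino--Mori, Birkar--Cascini--Hacon--McKernan]\label{model}
Assume that $\kappa(X)\geq1$, and let $\eta>0$ be a sufficiently small rational number. Then there are a projective klt pair $(Z,\Delta_Z)$ with $H=K_Z+\Delta_Z$ ample and a rational map $h:X\dashrightarrow Z$, birational to the Iitaka fibration, with the following property. On a dense open subset of $X$, the system $|k(1+\eta)K_X|$ is the pull-back of $|kH|$ for all sufficiently divisible $k$.
\end{lemma}

\begin{proof}
By the canonical bundle formula \cite{FM}, a smooth model $Z'$ of the base of the Iitaka fibration carries a big $\Q$-divisor $N=K_{Z'}+B'+M'$ whose multiples give the pluricanonical systems of $X$. Here $(Z',B')$ is klt and $M'$ is nef. Write $N\sim_\Q A+E$ with $A$ ample and $E$ effective. Since $M'+\eta A$ is ample, for small $\eta$ we have $(1+\eta)N\sim_\Q K_{Z'}+\Delta'$ with $(Z',\Delta')$ klt. We take for $(Z,\Delta_Z)$ its log canonical model \cite{BCHM}.
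\end{proof}

\begin{lemma}[Guenancia--Taji]\label{stable}
Let $(Z,\Delta_Z)$ be a projective klt pair of dimension $m$ with $H=K_Z+\Delta_Z$ ample. Let $B$ be a general complete intersection of $m-1$ members of $|aH|$, where $a$ is large and divisible. Then $B$ is a smooth curve in the smooth locus of $Z$, and
$$\mu_{\max}(\Omega_Z|_B)\leq HB/m.$$
\end{lemma}

\begin{proof}
The orbifold cotangent sheaf of $(Z,\Delta_Z)$ is $H$-semistable \cite{GT}; see also \cite[Theorem A]{G} for $\Delta_Z=0$. It has slope $H^m/m$, and on an adapted cover it contains the pull-back of $\Omega_Z$ in codimension one. Hence every subsheaf of the reflexive hull of $\Omega_Z$ has slope at most $H^m/m$. Now apply Flenner's restriction theorem \cite{Fl} to the Harder--Narasimhan factors.
\end{proof}

\begin{definition}
Let $L$ be a big $\Q$-divisor and $r_k=h^0(kL)$. A divisor of $k$-basis type is a divisor $\frac1{kr_k}\sum_i\{s_i=0\}$, where $s_1,\dots,s_{r_k}$ is a basis of $H^0(kL)$. The infimum of the log canonical thresholds of these divisors is denoted by $\delta_k(L)$.
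\end{definition}

\begin{theorem}[\cite{BJ}, \cite{Zh}]\label{BJ}
The limit $\delta(L)=\lim\delta_k(L)$ exists. It is a positive continuous function of the numerical class of $L$ on the big cone. Moreover $\delta(L)\leq n/S(L;x)$ for all $x$, and $\delta(L)^n\vol(L)\leq(n+1)^n$.
\end{theorem}

\begin{lemma}\label{nef}
Let $f:\mathcal X\to B$ be a surjective morphism from a smooth projective variety to a smooth curve. Let $G$ be an effective $\Q$-divisor such that $(\mathcal X,G)$ is klt over a non-empty open subset of $B$. Then $f_*\OO(m(K_{\mathcal X/B}+G))$ is nef for all sufficiently divisible $m$.
\end{lemma}

\begin{proof}
On a log resolution $\rho:\mathcal Y\to\mathcal X$, write
$$K_{\mathcal Y}+G_h+G_v=\rho^*(K_{\mathcal X}+G)+F.$$
Here $G_h$ is horizontal with coefficients in $[0,1)$, $G_v$ is effective and vertical, and $F$ is effective and exceptional. The sheaf $(f\rho)_*\OO(m(K_{\mathcal Y/B}+G_h))$ is weakly positive by \cite[Theorem 1.1]{Fn}, hence nef. It is a subsheaf of full rank of the sheaf in question, which is therefore nef too.
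\end{proof}

\section{The Poincar\'e twist of a polarization}

In this section $X$ is any smooth projective variety of dimension $n\geq1$.

Let $L$ be a nef and big $\Q$-divisor. The Hermitian form
$$\langle\omega,\omega'\rangle=\int_X\sqrt{-1}\,\omega\wedge\overline{\omega'}\wedge c_1(L)^{n-1}$$
on $H^0(\Omega_X)$ is positive definite. Indeed, write $L\sim_\Q A+E$ with $A$ ample and $E$ effective. Then $L^{n-1}-A^{n-1}=E\sum_iL^iA^{n-2-i}$ has non-negative product with the semipositive form $\sqrt{-1}\,\omega\wedge\bar\omega$.

\begin{definition}\label{theta}
Let $\omega_1,\dots,\omega_q$ be an orthonormal basis of $H^0(\Omega_X)$. We denote by $\Theta_L$ the class of $\sum_j\sqrt{-1}\,\omega_j\wedge\bar\omega_j$.
\end{definition}

The class $\Theta_L$ depends continuously on $L$, and
\begin{equation}\label{trace}
\Theta_LL^{n-1}=q(X).
\end{equation}

\begin{lemma}\label{poincare}
There is a $\Q$-divisor $P$ on $X\times X$ whose class lies in $H^1(X)\otimes H^1(X)$, restricts to $2\Theta_L$ on the diagonal, and satisfies
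$$p_{1*}(P^2\cdot p_2^*L^{n-1})=-2\Theta_L.$$
In particular $\Theta_L$ is the class of a $\Q$-divisor.
\end{lemma}

\begin{proof}
Write $\sqrt2\,\omega_j=u_j+\sqrt{-1}\,v_j$ with $u_j$ and $v_j$ real. Then $\Theta_L=\sum u_j\wedge v_j$. The classes $u_j,v_j$ form a symplectic basis of $H^1(X,\mathbb R)$ for the form $\int u\wedge v\wedge c_1(L)^{n-1}$, which is defined over $\Q$. Put
$$P=\sum_j(p_1^*u_j\wedge p_2^*v_j-p_1^*v_j\wedge p_2^*u_j).$$
This tensor does not depend on the choice of a symplectic basis, so it is rational. It equals
$$\sum_j\sqrt{-1}\,(p_1^*\omega_j\wedge p_2^*\bar\omega_j+p_2^*\omega_j\wedge p_1^*\bar\omega_j),$$
so it has type $(1,1)$. By Lefschetz's theorem it is the class of a $\Q$-divisor. Its restriction to the diagonal is $2\Theta_L$.

The only terms of $P^2$ which survive integration against $p_2^*L^{n-1}$ along the second factor are
$$-2\sum_j p_1^*(u_j\wedge v_j)\wedge p_2^*(u_j\wedge v_j).$$
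They give $-2\Theta_L$.
\end{proof}

\begin{notation}\label{family}
Let $L$ be an ample $\Q$-divisor and $d=L^n$. Let $\varphi:B\to X$ be a morphism from a smooth projective curve. Put $\mathcal X=B\times X$, with projections $f$ to $B$ and $p$ to $X$, and let $\Gamma\subset\mathcal X$ be the graph of $\varphi$. We define
$$M=p^*L-\frac dn(\varphi\times\mathrm{id})^*P.$$
The restriction $M_b$ of $M$ to the fiber over $b\in B$ is numerically equivalent to $L$, so $M$ is $f$-ample. For large divisible $k$ we put $E_k=f_*\OO(kM)$ and $r_k=\rank E_k$. The fiber of $E_k$ at $b$ is $H^0(X,kM_b)$.
\end{notation}

\begin{proposition}\label{gap}
The limit $\lambda=\lim\deg E_k/(kr_k)$ exists, and
$$\lambda-M\Gamma=\Bigl(\frac dn\Theta_L-L\Bigr)B.$$
\end{proposition}

\begin{proof}
Put $s=d/n$, and write $P$ also for its pull-back to $\mathcal X$. For reasons of K\"unneth degree, the classes $p^*L^{n+1}$, $P\cdot p^*L^n$ and $P^3$ vanish. By Lemma \ref{poincare},
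$$M^{n+1}=\binom{n+1}2s^2P^2\cdot p^*L^{n-1}=-n(n+1)s^2\,\Theta_LB$$
and
$$M\Gamma=LB-2s\,\Theta_LB.$$
The higher direct images of $\OO(kM)$ vanish for large $k$. The Riemann--Roch theorem on $X$, $\mathcal X$ and $B$ gives
$$r_k=\frac{dk^n}{n!}+O(k^{n-1}),\qquad\deg E_k=\frac{M^{n+1}k^{n+1}}{(n+1)!}+O(k^n).$$
Hence $\lambda=M^{n+1}/((n+1)d)=-s\,\Theta_LB$, and the assertion follows.
\end{proof}

\section{The case of the canonical divisor}

We first bound the difference in Proposition \ref{gap} by means of $\Omega_X$.

\begin{proposition}\label{jets}
In Notation \ref{family}, a very general point $b\in B$ satisfies
$$\Bigl(\frac dn\Theta_L-L\Bigr)B\leq S(L;\varphi(b))\,\mu_{\max}(\varphi^*\Omega_X).$$
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $\Gamma$, so that $\mathcal I/\mathcal I^2\cong\varphi^*\Omega_X$. Put $\mu=\mu_{\max}(\varphi^*\Omega_X)$. The sheaves $F^j=f_*(\OO(kM)\otimes\mathcal I^j)$ form a finite filtration of $E_k$, and there are injections
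$$F^j/F^{j+1}\hookrightarrow\operatorname{Sym}^j(\varphi^*\Omega_X)\otimes\OO(kM)|_\Gamma.$$
In characteristic zero the bundle on the right has maximal slope $j\mu+kM\Gamma$. Adding the degrees of the graded pieces, we obtain
$$\deg E_k\leq kr_k\,M\Gamma+\mu\sum_{j\geq1}\rank F^j.$$
The sheaves $\mathcal I^j$ are flat over $B$. So for very general $b$ we have
$$\rank F^j=h^0(\OO_X(kM_b)\otimes\mathfrak m_{\varphi(b)}^j)$$
for all $j$ and $k$. We divide by $kr_k$ and let $k\to\infty$. This gives
$$\lambda-M\Gamma\leq\mu\,S(M_b;\varphi(b)).$$
By Lemma \ref{body}(1) we may replace $M_b$ by $L$. Proposition \ref{gap} now gives the assertion.
\end{proof}

\begin{theorem}\label{canonical}
Let $X$ be a smooth projective variety of dimension $n$ with $\kappa=\kappa(X)\geq0$, and let $x\in X$. Then $S(K_X;x)\geq q(X)-n$. If $\kappa\geq1$, then
$$T(K_X;x)\geq\frac{\kappa+1}\kappa(q(X)-n).$$
\end{theorem}

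\begin{proof}
By Kawamata \cite{Ka}, the irregularity of a variety of Kodaira dimension zero is at most its dimension. This settles the case $\kappa=0$. So we assume $\kappa\geq1$. We may also assume that $x$ is very general.

Take $\eta$, $(Z,\Delta_Z)$, $H$ and $h$ as in Lemma \ref{model}. Let $Y\to Z$ be a resolution which is an isomorphism over the smooth locus. We write $H$ also for its pull-back to $Y$, which is semiample and big.

\begin{claim}\label{base}
$S(H;y)\geq q(Y)-\kappa$ for very general $y\in Y$.
\end{claim}

\begin{proof}
Let $B\subset Y$ be a curve as in Lemma \ref{stable}, so that $B\equiv a^{\kappa-1}H^{\kappa-1}$. We choose $B$ very general. Then a very general point $y$ of $B$ is a very general point of $Y$.

Let $A$ be an ample divisor on $Y$, and put $H_u=H+uA$. By Proposition \ref{jets} and Lemma \ref{stable}, for all rational $u>0$ we have
$$\Bigl(\frac{H_u^\kappa}\kappa\Theta_{H_u}-H_u\Bigr)B\leq S(H_u;y)\frac{HB}\kappa.$$
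Both sides are continuous at $u=0$, because $H$ is nef and big. By \eqref{trace} we have $\Theta_HB=a^{\kappa-1}q(Y)$, and also $HB=a^{\kappa-1}H^\kappa$. So in the limit
$$\frac{H^\kappa}\kappa q(Y)-H^\kappa\leq S(H;y)\frac{H^\kappa}\kappa.$$
This proves the claim.
\end{proof}

Let $F$ be a smooth model of a general fiber of $h$. Then $q(F)\leq n-\kappa$ by \cite{Ka}, and $q(X)\leq q(Y)+q(F)$. Hence
$$q(Y)-\kappa\geq q(X)-n.$$
The map $h$ is smooth at $x$, so pulling back preserves orders of vanishing. With $y=h(x)$ we therefore have
$$(1+\eta)S(K_X;x)=S(H;y),\qquad(1+\eta)T(K_X;x)=T(H;y).$$
By Claim \ref{base}, $S(H;y)\geq q(X)-n$. By Lemma \ref{body}(2) on $Y$, we have $T(H;y)\geq\frac{\kappa+1}\kappa S(H;y)$. We obtain both inequalities by letting $\eta\to0$.
\end{proof}

Together with Theorem \ref{BJ}, this gives the following.

\begin{corollary}
If $X$ is of general type and $q(X)>n$, then
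$$\delta(K_X)\leq\frac{n}{q(X)-n}.$$
\end{corollary}

\section{The case in which $K_X+\delta(L)L$ is pseudo-effective}

For an arbitrary polarization, $\Omega_X$ need not be semistable. In this section we use the stability threshold in place of semistability.

\begin{theorem}\label{delta}
Let $L$ be a nef and big $\Q$-divisor on a smooth projective variety $X$ of dimension $n$. Let $0<t\leq\delta(L)$, and assume that $K_X+tL$ is pseudo-effective. Then $K_X+tL-\frac{tL^n}n\Theta_L$ is pseudo-effective, and
$$K_XL^{n-1}\geq\frac{tL^n}n(q(X)-n).$$
\end{theorem}

\begin{proof}
We begin with a version in which all hypotheses are strict.

\begin{claim}\label{strict}
Let $L$ be ample, and let $\tau,c>0$ be rational numbers such that $\tau<\delta(L)$ and $K_X+(\tau+c)L$ is big. Then
$$W=K_X+(\tau+c)L-\frac{\tau L^n}n\Theta_L$$
is pseudo-effective.
\end{claim}

\begin{proof}
By \cite{BDPP}, it suffices to show that $WB\geq0$ when $\varphi:B\to X$ is the normalization of a general member of a covering family of curves. In particular we may assume that $\varphi(B)$ is not contained in the augmented base locus $\mathbf B_+$ of $K_X+(\tau+c)L$. We use Notation \ref{family}. Fix $b_0\in B$, and let $g$ be the genus of $B$.

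\smallskip\noindent(Step 1) \emph{We spread a divisor of basis type over $B$.}

Let $E'$ be a term of the Harder--Narasimhan filtration of $E_k$, and let $\nu$ be its smallest slope. If $N$ is a line bundle of degree $\lfloor\nu\rfloor-2g$, then all slopes of $E'\otimes N^{-1}$ exceed $2g-1$. So this bundle is globally generated.

Choose a basis of the fiber of $E_k$ at $b_0$ which is adapted to the filtration. By the above, its members extend to maps $N_i\to E_k$ from line bundles $N_1,\dots,N_{r_k}$ with
$$\sum_i\deg N_i\geq\deg E_k-(2g+1)r_k.$$
These maps define divisors $D_i\in|kM-f^*N_i|$. Put $D=\frac1{kr_k}\sum D_i$. Then $D$ does not contain the fiber over $b_0$, and its restriction $D_{b_0}$ to this fiber is of $k$-basis type for $M_{b_0}$. By Proposition \ref{gap},
\begin{equation}\label{degree}
D\Gamma\leq M\Gamma-\frac{\deg E_k}{kr_k}+\frac{2g+1}k=\Bigl(L-\frac{L^n}n\Theta_L\Bigr)B+o(1)
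\end{equation}
as $k\to\infty$.

\smallskip\noindent(Step 2) \emph{We apply semipositivity.}

By Theorem \ref{BJ}, $\delta_k(M_{b_0})$ tends to $\delta(L)>\tau$. So $(X,\tau D_{b_0})$ is klt for large $k$. By Bertini's theorem there is an effective $A\sim_\Q cL$ such that $(X,\tau D_{b_0}+A)$ is klt. By inversion of adjunction, $(\mathcal X,\tau D+p^*A)$ is klt near the fiber over $b_0$, hence over a neighborhood of $b_0$. Put
$$R=K_{\mathcal X/B}+\tau D+p^*A.$$
By Lemma \ref{nef}, $f_*\OO(mR)$ is nef for all sufficiently divisible $m$.

\smallskip\noindent(Step 3) \emph{We evaluate along $\Gamma$.}

Let $b\in B$ be very general. Then $\varphi(b)\notin\mathbf B_+$, and the fiber of $f_*\OO(mR)$ at $b$ is $H^0(X,mR_b)$ for all sufficiently divisible $m$. We have $R_b\equiv K_X+(\tau+c)L$, and the augmented base locus depends only on the numerical class. So for a suitable $m$, some section of $mR_b$ does not vanish at $\varphi(b)$. Therefore the evaluation map
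$$f_*\OO(mR)\longrightarrow\OO(mR)|_\Gamma$$
is not zero. Its source is nef, so $R\Gamma\geq0$. Since $K_{\mathcal X/B}=p^*K_X$, inequality \eqref{degree} gives
$$0\leq R\Gamma=(K_X+cL)B+\tau D\Gamma\leq WB+o(1).$$
Letting $k\to\infty$ proves the claim.
\end{proof}

Now let $L$ and $t$ be as in the theorem. Take positive rational numbers $\tau$ and $c$ with $\tau<t<\tau+c$. Then $K_X+(\tau+c)L$ is big and $\tau<\delta(L)$. Both conditions are open in $L$ by Theorem \ref{BJ}. So Claim \ref{strict} applies to all ample $\Q$-divisors sufficiently close to $L$.

We let these divisors tend to $L$, and then we let $\tau\to t$ and $c\to0$. The pseudo-effective cone is closed, so the first assertion follows. The second follows by intersecting with $L^{n-1}$ and using \eqref{trace}.
\end{proof}

If $\kappa(X)\geq0$ we may take $t=\delta(L)$. This completes the proof of Main Theorem 2.

\section{Cases in which Conjectures 0 and 1 hold}

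In this section $(X,L)$ is a quasi-polarized manifold with $n\geq2$ and $\kappa(X)\geq0$. Then $K_XL^{n-1}\geq0$. So in proving the lower bounds for $K_XL^{n-1}$ below we may assume that $q(X)>n$. In that case $\kappa(X)\geq1$ by \cite{Ka}, and Theorem \ref{canonical} gives
\begin{equation}\label{T}
T(K_X;x)\geq\frac{n+1}n(q(X)-n)\qquad\text{for all }x\in X.
\end{equation}

\begin{theorem}\label{seshadri}
Let $x\in X$ and $e\geq0$. Assume that $L^{n-1}G\geq e\mult_xG$ for every prime divisor $G$. Then
$$K_XL^{n-1}\geq\frac{n+1}n\,e\,(q(X)-n).$$
One can always take $e=\varepsilon(L;x)^{n-1}$.
\end{theorem}

\begin{proof}
For every effective $D\sim_\Q K_X$ we have $K_XL^{n-1}=L^{n-1}D\geq e\mult_xD$. Hence the inequality follows from \eqref{T}.

Put $\varepsilon=\varepsilon(L;x)$. On the blowing up of $x$ the divisor $\sigma^*L-\varepsilon E$ is nef. If $\widetilde G$ is the strict transform of $G$, then
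$$0\leq(\sigma^*L-\varepsilon E)^{n-1}\widetilde G=L^{n-1}G-\varepsilon^{n-1}\mult_xG.\qedhere$$
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $(X,L)$ is a counterexample to Conjecture 1, then through every point $x\in X$ there passes a prime divisor $G$ with $L^{n-1}G<\frac{2n}{n+1}\mult_xG$.
\item If $\varepsilon(L;x)\geq1$ for some $x$, then $g(L)\geq\frac{n+1}{2n}q(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $e=2n/(n+1)$ in Theorem \ref{seshadri}. For (2), take $e=1$. Then
$$2g(L)-2\geq\frac{n+1}n(q(X)-n)+n-1=\frac{n+1}nq(X)-2.\qedhere$$
\end{proof}

\begin{theorem}\label{cases}
Conjectures 0 and 1 hold for $(X,L)$ in each of the following cases:
\begin{enumerate}
\item $\delta(L)L^n\geq2n$;
\item $\varepsilon(L;x)^{n-1}\geq2n/(n+1)$ for some $x$;
\item $L$ is ample, $L^n\geq2$, $\varepsilon(L;x)\geq1$ for some $x$, and $\Omega_X$ is $L$-semistable.
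\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=L^n$. In cases (1) and (2), Conjecture 1 follows from Theorem \ref{delta} and Theorem \ref{seshadri} respectively.

In case (3), let $B$ be a very general complete intersection curve of members of $|aL|$, where $a$ is large. Then $\Omega_X|_B$ is semistable \cite{Fl}, of slope $K_XB/n$. Let $y\in B$ be very general. By Proposition \ref{jets} and \eqref{trace},
$$d\,(q(X)-n)\leq S(L;y)\,K_XL^{n-1}.$$
By semicontinuity and Lemma \ref{body}(3),
$$S(L;y)\leq S(L;x)\leq1+\frac{d-2}{n+1}\leq\frac d2.$$
So Conjecture 1 holds in this case too.

In all three cases $d\geq2$. In case (1) this follows from $\delta(L)^nd\leq(n+1)^n$, and in case (2) from $\varepsilon(L;x)^n\leq d$. Therefore
$$2g(L)-2\geq2(q(X)-n)+2(n-1)=2q(X)-2.\qedhere$$
\end{proof}

\begin{remark}
The semistability in (3) is automatic if $K_X$ is numerically a non-negative multiple of $L$ \cite[Theorem A]{G}.
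\end{remark}

\section{Examples and a conjecture}

\begin{example}\label{product}
Let $X=C_1\times\dots\times C_n$, where $C_i$ is a smooth curve of genus $g_i\geq1$. Orders of vanishing add under exterior products of sections. Hence for every $x$,
$$S(K_X;x)=\sum(g_i-1)=q(X)-n,\qquad T(K_X;x)=2(q(X)-n).$$

Let $F_i$ be a fiber of the $i$-th projection, and put $L=\sum F_i$. Then $L^n=n!$ and $\Theta_L\equiv\frac1{(n-1)!}\sum g_iF_i$. A divisor of degree one on a curve has stability threshold $2$, and the stability threshold of a product is the minimum of those of its factors \cite{Zu}. So $\delta(L)=2$, and
$$K_X+2L-\frac{2L^n}n\Theta_L\equiv0.$$
Thus the bound for $S(K_X;x)$ in Theorem \ref{canonical} and both assertions of Theorem \ref{delta} are sharp for every $n$ and every $q(X)\geq n$.
\end{example}

If $L^n=1$, then $\delta(L)\leq n+1$ and $\varepsilon(L;x)\leq1$. So Theorem \ref{delta} and the Seshadri bound in Theorem \ref{seshadri} give at best the coefficient $(n+1)/n$, where Conjecture 1 asks for $2$. The following statement, which does not involve $L$, would supply the missing factor.

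\begin{conjecture}\label{last}
If $\kappa(X)\geq0$, then $T(K_X;x)\geq2(q(X)-n)$ for every $x\in X$.
\end{conjecture}

By Theorem \ref{canonical}, this is true for $\kappa(X)\leq1$, and it is true in general with $(n+1)/n$ in place of $2$. It holds with equality for the products in Example \ref{product}. It also holds for the symmetric square of a curve of genus $g\geq3$, because there
$$T(K_X;x)^2\geq K_X^2=(g-1)(4g-9)>(2g-4)^2.$$

By the proof of Theorem \ref{seshadri}, Conjecture \ref{last} implies Conjecture 1 whenever $\varepsilon(L;x)\geq1$ at some point. By a theorem of Ein and Lazarsfeld \cite{EL}, this would cover all polarized surfaces with $\kappa(X)\geq0$.

\end{document}
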